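\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\pts}{\mathcal P}
\newcommand{\qts}{\mathcal Q}
\newcommand{\lines}{\mathcal L}

\begin{document}

\title{A note on rich lines in $\CC^d$ without polynomial partitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short linear-algebraic proof of Zahl's theorem that a point set in $\CC^d$ with many $r$--rich lines has a large subset in a $(d-1)$--flat. The proof also removes the $\epsilon$ from the exponents and gives explicit constants.
\end{abstract}

\section{Introduction}
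This note gives an elementary proof of the main theorem of Zahl's paper \cite{Zahl}, without the $\epsilon$ loss. Given a finite set $\pts\subset\CC^d$, call a line $r$--\emph{rich} if it contains at least $r$ points of $\pts$, and write $\lines_r(\pts)$ for the set of such lines. Throughout, $d\geq1$ and $r\geq 2$ are integers. Dvir and Gopi \cite{DG} showed that $\lines_r(\pts)$ can only be large if $\pts$ concentrates on a $(d-1)$--flat, that is, on an affine hyperplane.

\begin{theorem}[Dvir, Gopi]\label{DGThm}
There are constants $c_d,C_d>0$ with the following property. If $\alpha\geq1$ and a set of $n$ points in $\CC^d$ has at least $C_d\,\alpha n^2/r^d$ lines that are $r$--rich, then some $(d-1)$--flat contains at least $c_d\,\alpha n/r^{d-2}$ of the points.
\end{theorem}

For $r$ small compared to $n^{1/d}$, a $d$--dimensional grid has about $n^2/r^{d+1}$ rich lines, and Dvir and Gopi conjectured that $r^{d+1}$ is the correct denominator. Hablicsek and Scherr \cite{HS} reached this threshold over the reals, using the polynomial partitioning theorem of Guth and Katz \cite{GK}.

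\begin{theorem}[Hablicsek, Scherr]\label{HSThm}
There are constants $c_d,C_d>0$ with the following property. If a set of $n$ points in $\RR^d$ has at least $C_d\,n^2/r^{d+1}$ lines that are $r$--rich, then some $(d-1)$--flat contains at least $c_d\,n/r^{d-1}$ of the points.
\end{theorem}

Zahl then returned to the complex setting, at the price of a factor $n^\epsilon$. His result is the one that we will reprove.

\begin{theorem}[Zahl]\label{ZahlThm}
For each $\epsilon>0$ there are constants $c_{d,\epsilon},C_{d,\epsilon}>0$ with the following property. If $\alpha\geq 1$ and a set $\pts$ of $n$ points in $\CC^d$ satisfies
\begin{equation}\label{manyLines}
|\lines_r(\pts)|>C_{d,\epsilon}\,\alpha\,\frac{n^{2+\epsilon}}{r^{d+1}},
\end{equation}
then some $(d-1)$--flat contains at least $c_{d,\epsilon}\,\alpha\,n^{1+\epsilon}/r^{d-1}$ points of $\pts$.
\end{theorem}

\subsection{Methods for incidence problems over $\CC$}
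A complex hypersurface does not cut $\CC^d$ into cells. The proof in \cite{Zahl} therefore moves to $\RR^{2d}$. It runs two inductions with partitions of bounded degree, one for two-flats and one for curves, and in each it stratifies the partitioning variety into smooth pieces. We know of no other proof of Theorem \ref{ZahlThm} that covers all dimensions.

More is known in low dimensions. T\'oth \cite{Toth} and Zahl \cite{ZahlST} proved the Szemer\'edi--Trotter theorem in $\CC^2$ by working in $\RR^4$. Recently Lewko \cite{Lewko} found a short algebraic proof, based on interpolation and a multiplicity estimate for plane curves, which also gives bounds in positive characteristic; see also the independent work of Miao and Xie \cite{MX}. Pham, Shen, Tran, and Xue \cite{PSTX} developed this approach for lines in three dimensions.

A different method changes coordinates so that a given family of vectors, once normalized, is spread evenly over all directions. This is the \emph{radial isotropic position} of Barthe \cite{Barthe} and Forster \cite{Forster}. In this position few pairs of vectors have a large inner product, whereas local linear dependencies force many pairs to have one. Dvir, Saraf, and Wigderson \cite{DSW} used this comparison for locally correctable codes, and Dvir and Hu \cite{DH} used it for a Sylvester--Gallai problem. The version closest to ours is that of Kroeker and Lund \cite[Section 2]{KL}, who apply it to the vectors $(p,1)\in\CC^{d+1}$ to study ordinary lines and point degrees. They credit de Borbon and Panov with an earlier argument of this kind for hyperplane arrangements.

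We will make the same comparison after a Veronese embedding of degree about $r/4$. The use of the Veronese embedding for rich lines is due to Dvir and Gopi, who paired it with rank bounds for design matrices. Our contribution is to combine these two ideas, and to observe that together they can replace polynomial partitioning in the argument of Hablicsek and Scherr.

\subsection{Statement of the theorem}
\begin{theorem}\label{mainThm}
Let $\pts$ be a set of $n$ points in $\CC^d$, at most $s$ of which lie in any $(d-1)$--flat. Then
\[
|\lines_r(\pts)|\leq K_d\,\frac{n^2}{r^{d+1}}+3\,\frac{ns}{r^2},\qquad\text{where }K_d=3\cdot4^d\,d!.
\]
\end{theorem}

\begin{corollary}\label{mainCor}
Theorem \ref{ZahlThm} holds for every $\epsilon\geq0$, with $C_{d,\epsilon}=K_d+3$ and $c_{d,\epsilon}=1$.
\end{corollary}
\begin{proof}
Let $s$ be the largest number of points of $\pts$ in a $(d-1)$--flat. Since $\alpha n^\epsilon\geq1$, comparing \eqref{manyLines} with Theorem \ref{mainThm} gives $3ns/r^2>3\alpha n^{2+\epsilon}/r^{d+1}$. Hence $s>\alpha n^{1+\epsilon}/r^{d-1}$.
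\end{proof}

\subsection{Initial reductions}\label{reductionSec}
Write $\BZ(f)\subset\CC^d$ for the zero set of a polynomial $f$. We will deduce Theorem \ref{mainThm} from the following lemma, which says that few lines remain rich once a suitable hypersurface is deleted.

\begin{lemma}\label{mainLem}
Let $\pts$ be a set of $n$ points in $\CC^d$ and let $D\geq1$ be an integer. Then there is a non-zero polynomial $f$ of degree less than $D$ such that the numbers $k_L=|(\pts\cap L)\setminus\BZ(f)|$, where $L$ ranges over the lines in $\CC^d$, satisfy
\[
\sum_{L\colon k_L\geq 2D}k_L\leq 2\,d!\,\frac{n^2}{D^d}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{mainThm}, given Lemma \ref{mainLem}]
Let $f$ be the polynomial given by the lemma with $D=\lceil r/4\rceil$. We have $3D\leq r+1$: this is clear if $D=1$, and otherwise $r+1\geq 4D-2\geq 3D$. Counting roots on a line now shows the following.
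\begin{itemize}
\item[$(*)$] If a polynomial of degree less than $D$ does not vanish identically on an $r$--rich line $L$, then the number of points of $\pts\cap L$ where it is non-zero is at least $r+1-D\geq\max\{2D,\,2r/3\}$.
\end{itemize}

\noindent\emph{Lines not contained in $\BZ(f)$.} By $(*)$, each such $r$--rich line contributes at least $2r/3$ to the sum in Lemma \ref{mainLem}. The number of these lines is therefore at most
\begin{equation}\label{linesOutside}
\frac{3}{2r}\cdot 2\,d!\,\frac{n^2}{(r/4)^d}=K_d\,\frac{n^2}{r^{d+1}}.
\end{equation}

\noindent\emph{Lines contained in $\BZ(f)$.} Every non-constant polynomial has a non-zero partial derivative. We can thus choose polynomials $f=f_0,f_1,\ldots,f_m$, each after the first being a first-order partial derivative of its predecessor, so that $f_m$ is a non-zero constant. For $p\in\pts\cap\BZ(f)$, let $j(p)\geq1$ be the least index with $f_{j(p)}(p)\neq0$. This non-zero number is a coordinate of $\nabla f_{j(p)-1}(p)$, so
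\[
\Pi_p=\{x\in\CC^d\colon (x-p)\cdot\nabla f_{j(p)-1}(p)=0\}
\]
is a $(d-1)$--flat. (Here $a\cdot b=\sum a_ib_i$.) Call an ordered pair $(p,q)$ of distinct points of $\pts$ \emph{tangent} if $p\in\BZ(f)$ and $q\in\Pi_p$. There are at most $ns$ tangent pairs.

Let $L\subset\BZ(f)$ be $r$--rich, and let $j\geq1$ be the least index for which $f_j$ does not vanish identically on $L$. By $(*)$, at least $2r/3$ points $p\in\pts\cap L$ have $f_j(p)\neq0$, and hence $j(p)=j$. Since $f_{j-1}$ vanishes on $L$, so does its derivative in the direction of $L$, and thus $L\subset\Pi_p$ for each of these points. It follows that $L$ contains at least $\frac{2r}{3}(r-1)\geq r^2/3$ tangent pairs. Each pair lies on only one line, so $\BZ(f)$ contains at most $3ns/r^2$ lines of $\lines_r(\pts)$. Adding \eqref{linesOutside} gives the theorem.
\end{proof}

\begin{rem}
By \eqref{linesOutside}, all but $K_dn^2/r^{d+1}$ of the $r$--rich lines lie in the zero set of a non-zero polynomial of degree less than $r/4$. This answers the complex case of a question of Hablicsek and Scherr \cite[Section 2]{HS}.
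\end{rem}

\begin{rem}
If $d=2$, then $\BZ(f)$ contains fewer than $D$ lines, so each $r$--rich one has at least $2r/3$ points of $\pts$ that lie on none of the others. Together with \eqref{linesOutside}, this gives the complex Szemer\'edi--Trotter theorem in the form $|\lines_r(\pts)|\leq 96n^2/r^3+3n/(2r)$.
\end{rem}

\subsection{Main proof ideas}
The division into lines inside and outside a hypersurface follows \cite{DG,HS}. Our count of the lines inside is a direct version of the gradient argument used in those papers, which goes back to the joints problem \cite{GKJoints,KSS,Quilodran}.

To motivate the proof of Lemma \ref{mainLem}, recall how Hablicsek and Scherr argue over $\RR$. After a polynomial partition of degree $D$, only $O_d(n^2/D^d)$ pairs of points share a cell. A line meets $O(D)$ cells, so a line with many more than $D$ points in the cells contains many of these pairs.

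Over $\CC$ we will attach a unit vector $u_p$ to each point $p\in\pts\setminus\BZ(f)$, and replace the condition that $p$ and $q$ share a cell by the weight $|\langle u_p,u_q\rangle|^2$. The vectors will be evenly spread in a space of dimension at least $D^d/d!$, so the total weight is $O_d(n^2/D^d)$. The vectors attached to a single line span at most $D$ dimensions, so a line with at least $2D$ of these points carries a large weight.

\section{Preliminaries}
\subsection{Linear algebra}
We use the standard Hermitian inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$ on $\CC^N$. Hadamard's inequality states that a square matrix $M$ with columns $w_1,\ldots,w_N$ satisfies $|\det M|\leq\prod_i\|w_i\|$. We also need the simplest case of Welch's inequality \cite{Welch}.

\begin{lemma}\label{WelchLem}
If the unit vectors $u_1,\ldots,u_k\in\CC^N$ span a subspace of dimension at most $D$, then
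\[
\sum_{i\neq j}|\langle u_i,u_j\rangle|^2\geq \frac{k^2}{D}-k,
\]
where the sum is over ordered pairs.
\end{lemma}
\begin{proof}
The Gram matrix $G=(\langle u_i,u_j\rangle)_{i,j}$ is Hermitian and has rank at most $D$. Applying Cauchy--Schwarz to its non-zero eigenvalues gives
\[
k^2=(\operatorname{tr}G)^2\leq D\operatorname{tr}(G^2)=D\sum_{i,j}|\langle u_i,u_j\rangle|^2.
\]
The terms with $i=j$ contribute $k$ to the last sum.
\end{proof}

\subsection{The Veronese embedding}\label{VeroneseSec}
The number of monomials of degree less than $D$ in $d$ variables is
\[
N=\binom{D-1+d}{d}\geq\frac{D^d}{d!}.
\]
For $p\in\CC^d$, let $v_p\in\CC^N$ list the values of these monomials at $p$. We will use two properties of these vectors.
\begin{enumerate}
\item[(V1)] If the vectors $v_p$, $p\in S$, do not span $\CC^N$, then a non-zero polynomial of degree less than $D$ vanishes on $S$. Indeed, some non-zero linear functional $\lambda$ annihilates these vectors, and $p\mapsto\lambda(v_p)$ is such a polynomial.
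\item[(V2)] If $L$ is a line, then the vectors $v_p$, $p\in L$, span a subspace of dimension at most $D$. Indeed, if $L=\{a+zb\colon z\in\CC\}$, then $v_{a+zb}=w_0+zw_1+\cdots+z^{D-1}w_{D-1}$ for some vectors $w_i$ independent of $z$.
\end{enumerate}

\section{Proof of Lemma \ref{mainLem}, Step 1: Counting weighted pairs}
The next lemma says that a union of bases can be put in approximate radial isotropic position. It is a weak form of the theorem of Barthe and Forster (compare \cite[Lemma 2.1]{KL}), and we prove it from scratch in Section \ref{isotropicSec}.

\begin{lemma}\label{isotropicLem}
Let $\qts=B_1\sqcup\cdots\sqcup B_t$ with $t\geq1$, and let $(v_p)_{p\in\qts}$ be vectors such that $(v_p)_{p\in B_i}$ is a basis of $\CC^N$ for each $i$. Then there is an invertible matrix $A$ such that the unit vectors $u_p=Av_p/\|Av_p\|$ satisfy
\begin{equation}\label{spread}
\sum_{p\in\qts}|\langle u_p,x\rangle|^2\leq 2t\qquad\text{for every unit vector }x\in\CC^N.
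\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{mainLem}]
Let $N$ and $v_p$ be as in Section \ref{VeroneseSec}. Choose a maximal collection of disjoint sets $B_1,\ldots,B_t\subset\pts$ such that each $(v_p)_{p\in B_i}$ is a basis of $\CC^N$. Let $\qts$ be their union, so that $|\qts|=tN\leq n$. By maximality, the vectors $v_p$ with $p\in\pts\setminus\qts$ do not span $\CC^N$. By (V1), there is a non-zero polynomial $f$ of degree less than $D$ with
\[
\pts\setminus\BZ(f)\subset\qts.
\]
If $t=0$ then every $k_L$ is zero and we are done. Otherwise let $(u_p)_{p\in\qts}$ be given by Lemma \ref{isotropicLem}.

Let $L$ be a line with $k_L\geq2D$. By (V2), the $k_L$ unit vectors $u_p$ with $p\in(\pts\cap L)\setminus\BZ(f)$ span at most $D$ dimensions. Lemma \ref{WelchLem} therefore gives
\[
k_L\leq\frac{k_L^2}{D}-k_L\leq\sum_{\substack{p,q\in\qts\cap L\\ p\neq q}}|\langle u_p,u_q\rangle|^2.
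\]
Two distinct points lie on only one line. Summing over $L$, and then using \eqref{spread} with $x=u_q$ for each $q\in\qts$, we obtain
\[
\sum_{L\colon k_L\geq2D}k_L\leq\sum_{q\in\qts}\sum_{p\in\qts}|\langle u_p,u_q\rangle|^2\leq 2t|\qts|\leq\frac{2n^2}{N}\leq 2\,d!\,\frac{n^2}{D^d}.\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{mainLem}, Step 2: Proof of Lemma \ref{isotropicLem}}\label{isotropicSec}
We use the standard variational approach to radial isotropic position. Since \eqref{spread} allows the loss of a constant factor, a near-maximizer is enough, and no compactness argument is needed.

\begin{proof}[Proof of Lemma \ref{isotropicLem}]
For an invertible $N\times N$ matrix $A$, define
\[
\Phi(A)=\frac{|\det A|^{2t}}{\prod_{p\in\qts}\|Av_p\|^2}>0.
\]
Let $M_i$ be the invertible matrix with columns $(v_p)_{p\in B_i}$. Hadamard's inequality for $AM_i$ gives $|\det A|\,|\det M_i|\leq\prod_{p\in B_i}\|Av_p\|$, so $\Phi(A)\leq\prod_i|\det M_i|^{-2}$. Thus $\Phi$ is bounded. Since $2/e<1$, we can fix $A$ with $\Phi(A)\geq\frac{2}{e}\sup\Phi$. Put $u_p=Av_p/\|Av_p\|$.

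Let $x$ be a unit vector, and write $a_p=|\langle u_p,x\rangle|^2$. Let $T$ be the linear map that sends $x$ to $x/\sqrt2$ and is the identity on $x^\perp$. Then $|\det T|^2=1/2$ and $\|Tu_p\|^2=1-a_p/2\leq e^{-a_p/2}$. By the choice of $A$,
\[
\frac e2\geq\frac{\Phi(TA)}{\Phi(A)}=\frac{2^{-t}}{\prod_{p\in\qts}\|Tu_p\|^2}\geq2^{-t}\exp\Big(\frac12\sum_{p\in\qts}a_p\Big).
\]
Hence $\exp\big(\frac12\sum_p a_p\big)\leq e\cdot2^{t-1}\leq e^t$, which is \eqref{spread}.
\end{proof}

\end{document}
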